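\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Finding singularities of spacetime]
{On finding singularities of spacetime from a surface of observers and at the speed of light}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse problems, light ray transform, Cosmic Microwave Background,
topological defects, gravitational waves}

\begin{document}

\begin{abstract}
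We study the light ray transform of symmetric $m$-tensors on globally hyperbolic
spacetimes of dimension $1+3$. In the absence of conjugate points, a suitable
two-dimensional surface of observers recovers spacelike singularities up to
gauge. The dimension two is optimal, and so is the number $2m+1$ of rays that we
use. With an open set of rays we recover also the lightlike singularities of
classical conormal and Lagrangian tensor fields that have no timelike ones.
\end{abstract}

\maketitle

\section{Introduction}

We ask which singularities of a perturbation of the spacetime metric can be
found from the redshift of the Cosmic Microwave Background (CMB), and how many
observers this takes. The examples to keep in mind are cosmic strings and domain
walls, whose wave front sets are spacelike, and impulsive gravitational waves,
whose wave front sets are lightlike.

Lassas, Oksanen, Stefanov and Uhlmann \cite{LOSU} reduced the linearized problem
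to inversion of the light ray transform of a symmetric 2-tensor. Their
background is a Friedmann-Lema\^itre-Robertson-Walker (FLRW) spacetime with flat
time slices, and their observers fill an open subset of a slice. Their main
result \cite[Th.~4.4]{LOSU} concerns a spacelike covector conormal to an observed
ray. Such a covector is a singularity of a filtered backprojection of the data
if and only if it is a singularity of the tensor in every gauge. Timelike
singularities are lost, and the lightlike case was left open.

The spacelike result was extended in \cite{LOSU2} to functions on Lorentzian
manifolds without conjugate points, again with an open set of rays. See
\cite{FIO,OPS} for injectivity on tensors in static and stationary spacetimes,
and \cite{BMO} for the instability caused by the timelike cone. On the lightlike
side, Wang constructed a parametrix in Minkowski space with an error on the
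flowout of the light cone \cite{W1}. He then showed that lightlike singularities
of a function can be lost, but are determined if the function is conormal and
its principal symbol has a fixed sign \cite{W2}. There are also positive results
for solutions of scalar wave equations \cite{VW} and for transverse traceless
plane waves in Minkowski space \cite{W3}.

We improve \cite[Th.~4.4]{LOSU} in two directions, in both cases for tensors of
any rank and on curved backgrounds. First, we replace the three-dimensional set
of observers by a surface, so that the data and the unknown both depend on four
variables. A spacelike singularity of an $m$-tensor is recovered, with its exact
Sobolev order, from $2m+1$ rays that cross the surface transversally. We prove
that neither the dimension nor the number of rays can be lowered. On FLRW
spacetimes this determines the visible covectors of an arbitrary surface, apart
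from a nowhere dense set on which we have no answer.

Second, we recover lightlike singularities. For general distributions this is
impossible. We prove that it is possible for finite sums of classical Lagrangian
distributions without timelike singularities, a class that includes the examples
above. No sign condition or field equation is imposed, and only rays near the
one carrying the singularity are used.

The first result is a Lorentzian relative of cone beam tomography with sources
on a curve. Our condition on the surface corresponds to the Kirillov-Tuy
condition \cite{Tuy}, and the microlocal approach follows Greenleaf and Uhlmann
\cite{GU}; see \cite{KM} for Euclidean tensors. We describe the canonical
relation by Jacobi fields as in \cite{GU,LOSU2}, and we treat the gauge by a
projection as in \cite{LOSU}. For the second result we write the tensor in terms
of scalar potentials of Hertz type and pass to Penrose's plane wave limit
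\cite{Pen} along the ray.

Sections 2 and 3 fix the notation and describe the measurements, and Section 4
contains the results. The gauge is studied in Section 5. We recover spacelike
singularities in Section 6, construct invisible ones in Section 7, and treat
lightlike ones in Section 8.

\section{Notations}

Throughout, $(M,g)$ is a smooth globally hyperbolic manifold of signature
$(-,+,+,+)$, $Z$ is a future pointing unit timelike vector field, and
$\Omega\subset M$ is open with compact closure. We identify vectors and
covectors by $g$. A covector $p=(x,\xi)$, $\xi\ne0$, is conormal to a curve
$\gamma$ if $\gamma(\tau)=x$ and $\xi(\dot\gamma(\tau))=0$ for some $\tau$.
A ray is an inextendible null geodesic, and two rays are distinct if their
images are.

We fix $m\ge0$ and regard a complex symmetric tensor $a\in\Sym^m$ as the
polynomial $a(\theta)=a(\theta,\dots,\theta)$. Products of tensors are products
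of polynomials, and $\Sym^k=0$ for $k<0$. The symmetric differential is
$(d^s\omega)(\theta)=(\nabla_\theta\omega)(\theta)$. We set
\begin{align*}
\N&=\{gc+d^s\omega;\ c\in\E'(\Omega;\Sym^{m-2}),\ \omega\in\E'(\Omega;\Sym^{m-1})\},\\
\N_p&=\{gc+\xi\omega;\ c\in\Sym_x^{m-2},\ \omega\in\Sym_x^{m-1}\},\qquad p=(x,\xi).
\end{align*}
We write $\WF^s$ for the $H^s$ wave front set, with $\WF^\infty=\WF$. The
singularities that are present in every gauge form the sets
$$
\WF^s_\N(f)=\bigcap_{h\in\N}\WF^s(f+h),\qquad \WF_\N=\WF^\infty_\N .
$$
Pseudodifferential operators are classical, and the auxiliary ones are properly
supported. The principal symbol of $A$ is $\sigma(A)$ and its microsupport is
$\WF'(A)$. We use the calculus and the conventions on orders of \cite{H}.

Along a null geodesic $\gamma$, the metric induces a positive definite inner
product on the two-dimensional \emph{screen} $\dot\gamma^\perp/\R\dot\gamma$.
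Jacobi fields orthogonal to $\dot\gamma$ project to \emph{screen Jacobi fields}.
These form a four-dimensional space, and the Wronskian
$g(\dot Y,J)-g(Y,\dot J)$ of two of them is constant.

\section{Mathematical formulation of the measurements}

\subsection{The data}

The celestial spheres of the observers $(y,Z)$ form the bundle
$$
\CC=\{(y,\theta)\in TM;\ g(\theta,\theta)=0,\ g(\theta,Z)=1\}.
$$
For $z\in\CC$, let $\gamma_z$ be the ray with initial data $z$, and define
$$
Lf(z)=\int f(\dot\gamma_z(\tau))\,d\tau .
$$
A Cauchy time function is monotone and onto along each ray, so
$(z,\tau)\mapsto(z,\gamma_z(\tau))$ is a proper embedding. Moreover,
$(z,\tau)\mapsto\gamma_z(\tau)$ is a submersion. Hence $L$ extends to
$\E'(\Omega;\Sym^m)$ as a pullback followed by a pushforward. The rules for wave
front sets under these operations show that
\begin{equation}\label{smooth}
\text{$Lf$ is smooth near $z$ if no $p\in\WF(f)$ is conormal to $\gamma_z$.}
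\end{equation}
We have $L\N=0$, since $g(\dot\gamma)=0$ and
$(d^s\omega)(\dot\gamma)=\p_\tau\,\omega(\dot\gamma)$.

The observers in a set $E\subset M$ measure $Lf$ on the part $\CC_E$ of $\CC$
over $E$. A \emph{surface of observers} is a two-dimensional manifold $S$
immersed in $M\setminus\overline\Omega$. It may be disconnected, and its causal
type is arbitrary. Then $\CC_S$ denotes the four-dimensional pullback of $\CC$
to $S$, and $L_Sf$ is the restriction of $Lf$ to $\CC_S$.

We call $z\in\CC$ \emph{simple} if there is $R>0$ such that
$\gamma_z^{-1}(\overline\Omega)\subset(0,R)$ and no point of $\gamma_z((0,R])$
is conjugate to $\gamma_z(0)$. This is an open condition.

The setting of \cite{LOSU} is $m=2$ and
\begin{equation}\label{flrw}
g=-dt^2+a(t)^2dy^2\quad\text{on }(0,\infty)\times\R^3,
\end{equation}
with observers in an open subset of $\{t=t_1\}$. By \cite[Th.~4.2]{LOSU}, the
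linearized redshift for a family of metrics $g_\epsilon$ is a constant multiple
of the light ray transform of
$a^2\mathcal L_{a\p_t}(a^{-2}\p_\epsilon g_\epsilon|_{\epsilon=0})$ between the
times of emission and observation. If $\overline\Omega\subset\{t<t_1\}$, every
$z$ over $\{t=t_1\}$ is simple. Unlike \cite{LOSU}, we keep the support of $f$
away from the observers, because we have to restrict $Lf$ to $\CC_S$.

\subsection{Transversal rays and mirror points}

Let $p=(x,\xi)$ be spacelike. The rays to which $p$ is conormal form a one
parameter family, and they sweep out a two-dimensional cone with vertex $x$.
Suppose that $\gamma_z$, $z=(y,\theta)\in\CC_S$, is one of them, with
$\gamma_z(\tau_1)=x$. We call $z$ \emph{transversal} for $p$ if the cone crosses
$S$ transversally at $y$. This means that $T_yS$, $\theta$ and the variation
field of the family span $T_yM$.

In that case $T_yS\cap\theta^\perp$ is a line that does not contain $\theta$.
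Let $K\ne0$ and $Y$ be screen Jacobi fields along $\gamma_z$ with
\begin{equation}\label{KY}
K(0)=0,\quad \dot K(0)\perp T_yS\cap\theta^\perp,\qquad
Y(\tau_1)=0,\quad \dot Y(\tau_1)=\xi .
\end{equation}
Borrowing a term from radar imaging, we call $\gamma_z(\tau)$,
$\tau\ne\tau_1$, a \emph{mirror point} if $K(\tau)$ and $Y(\tau)$ are linearly
dependent. Finally, we associate with $p$ and $z$ the covector
\begin{equation}\label{q}
q=\big(z,\ \xi\circ\p_z\gamma_z(\tau_1)\big)\in T^*\CC_S .
\end{equation}

\section{Statement of the results}

Our result on spacelike singularities reads as follows.

\begin{theorem}\label{th_surface}
Let $S$ be a surface of observers and let $p\in T^*\Omega$ be spacelike. Suppose
that $z_1,\dots,z_{2m+1}\in\CC_S$ define distinct rays, are transversal for $p$,
and have no mirror points in $\overline\Omega$. Let $q_j$ be the corresponding
covectors \eqref{q}.

Then $L_Sf$ is defined near each $z_j$ for all $f\in\E'(\Omega;\Sym^m)$. There is
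a pseudodifferential operator $\chi$ of order zero on $\CC_S$, supported as
close to the points $z_j$ as we wish, such that $L_S^*\chi L_S$ is a
pseudodifferential operator of order $-1$ on $\Omega$. For all
$f\in\E'(\Omega;\Sym^m)$ and $s\in\R\cup\{\infty\}$, the following are
equivalent:
\begin{itemize}
\item[(i)] $p\in\WF^{s+1}(L_S^*\chi L_Sf)$,
\item[(ii)] $p\in\WF^s(f+h)$ for all $h\in\N$,
\item[(iii)] $q_j\in\WF^{s+1/2}(L_Sf)$ for some $j$.
\end{itemize}
\end{theorem}

The adjoint is taken with respect to any smooth positive densities and Hermitian
fibre metric. Suitable surfaces exist inside any three-dimensional set of
observers.

\begin{corollary}\label{cor_choice}
Let $U\subset M\setminus\overline\Omega$ be a spacelike hypersurface. Let
$\mathcal K\subset T^*\Omega$ be a compact set of spacelike covectors, each
conormal to $\gamma_z$ for some simple $z\in\CC_U$. Then there is a finite union
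of discs $S\subset U$ that satisfies the hypothesis of Theorem \ref{th_surface}
at every $p\in\mathcal K$.
\end{corollary}

For the metric \eqref{flrw}, the assumption on $\mathcal K$ is the visibility
condition of \cite[Th.~4.4]{LOSU}.

For the converse, let $\T\subset T^*\Omega$ be the set of spacelike covectors
for which at least $2m+1$ distinct rays come from transversal points of
$\CC_S$. No assumption on conjugate or mirror points is needed here.

\begin{theorem}\label{th_invisible}
Let $p\in T^*\Omega\setminus0$ and $r\in\mathbb N$. In each of the following
cases there is $f\in C^r_0(\Omega;\Sym^m)$ with
$\WF(f)=\WF_\N(f)=\R_+p$ and with the stated property.
\begin{itemize}
\item[(a)] If $S$ is a surface of observers and $p$ is not an interior point of
$\overline\T$, then $L_Sf\in C^\infty(\CC_S)$.
\item[(b)] If $E\subset M$ is closed, and either $E$ has zero two-dimensional
Hausdorff measure or $p$ is not spacelike, then $Lf$ agrees on $\CC_E$ with a
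function in $C^\infty(\CC)$.
\end{itemize}
\end{theorem}

Let us call $p$ \emph{visible} from $S$ if $p\notin\WF_\N(f)$ for every
continuous $f$ with compact support in $\Omega$ such that $L_Sf$ is smooth.

\begin{corollary}\label{cor_flrw}
Let $g$ be of the form \eqref{flrw} and let $S$ be any surface of observers.
Then Theorem \ref{th_surface} applies at every point of the open set $\T$, and
$$
\T\subset\{p;\ p\text{ is visible from }S\}\subset\operatorname{int}\overline\T .
$$
\end{corollary}

If $S\subset\{t=t_1\}$, the cone of $p$ cuts this slice in a circle, and
$p\in\T$ means that the circle crosses $S$ transversally at $2m+1$ or more
points. Take $m=2$. Then no covector is visible from two concentric spheres.
From three, $p$ is visible whenever its circle has a point inside the smallest
sphere and a point outside the largest.

We turn to lightlike covectors. By Theorem \ref{th_invisible}(b) with $E=M$,
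some a priori information is necessary; for functions this was shown in
\cite{W2}. Let $\mathcal A$ be the space of finite sums of compactly supported
classical Lagrangian distributions on $\Omega$. The summands may have different
real orders, and may be associated with different closed embedded conic
Lagrangian submanifolds of $T^*\Omega\setminus0$. For example, $\mathcal A$
contains smooth densities on submanifolds and jumps across hypersurfaces.

\begin{theorem}\label{th_light}
Let $z\in\CC$ be simple. Let $f\in\mathcal A$ be a symmetric $m$-tensor field
such that $\WF_\N(f)$ contains no timelike covectors. Then the following are
equivalent:
\begin{itemize}
\item[(i)] $Lf$ is smooth near $z$,
\item[(ii)] no covector in $\WF_\N(f)$, spacelike or lightlike, is conormal to
$\gamma_z$.
\end{itemize}
\end{theorem}

The fields in the theorem form a vector space. Applying it to a difference, we
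see that $Lf$ near $z$, known modulo smooth functions, determines $\WF_\N(f)$ on
the whole conormal bundle of $\gamma_z$. Thus, within this class, the visibility
condition of \cite{LOSU} is sufficient for lightlike covectors too. At the end
of Section 8 we show that the word ``classical'' cannot be omitted.

Some restriction on conjugate points is needed in Theorems \ref{th_surface} and
\ref{th_light}. On $\R\times S^3$, the isometry $\iota(t,y)=(t+\pi,-y)$ maps each
ray to itself, so $L(f-\iota^*f)=0$ for all $f$.

\section{The null space and the gauge}

\begin{lemma}\label{lem_alg}
For every $p=(x,\xi)$ we have $\N_p\ne\Sym_x^m$. If $p$ is spacelike and
$\theta_1,\dots,\theta_{2m+1}\in\xi^\perp$ are pairwise non-parallel null
vectors, then $a\mapsto(a(\theta_j))_j$ is an isomorphism from $\Sym^m_x/\N_p$
onto $\C^{2m+1}$.
\end{lemma}

\begin{proof}
The polynomials $g$ and $\xi$ have a common nonzero complex zero, and all
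elements of $\N_p$ vanish there. This gives the first claim.

Let $\xi$ be spacelike, and choose orthonormal coordinates in which $\xi$ is a
multiple of $\theta^3$. Modulo $\N_p$, every $a$ has the form
$a_0(\theta^1,\theta^2)+\theta^0a_1(\theta^1,\theta^2)$, so the quotient has
dimension at most $2m+1$. Restriction to the circle
$(1,\cos\alpha,\sin\alpha,0)$ annihilates $\N_p$ and maps onto the trigonometric
polynomials of degree at most $m$. It is therefore an isomorphism on the
quotient. A nonzero trigonometric polynomial of this degree has at most $2m$
zeros.
\end{proof}

The next lemma extends the projection of \cite[Sect.~9]{LOSU} to all covectors.

\begin{lemma}\label{lem_gauge}
There is a pseudodifferential operator $P$ of order zero on $\Omega$ such that
$\ker\sigma(P)(p)=\N_p$ for all $p$, and
$$
f-Pf\in\N,\qquad \WF^s(Pf)=\WF^s_\N(f)
$$
for all $f\in\E'(\Omega;\Sym^m)$ and $s\le\infty$. Suppose that $A$ is a
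pseudodifferential operator of order $k$, that $\ker\sigma(A)(p)=\N_p$, and that
$p\notin\WF(Ah)$ for all $h\in\N$. Then $p\in\WF^{s-k}(Af)$ if and only if
$p\in\WF_\N^s(f)$.
\end{lemma}

\begin{proof}
Let $F$ be a subbundle of $\Sym^{m-1}$ complementary to $g\Sym^{m-3}$, and let
$\mathcal J$ be an elliptic operator of order $-1$ on sections of $F$. Define
\begin{equation}\label{G}
G(c,\omega)=gc+d^s\mathcal J\omega .
\end{equation}
The range of $G$ on $\E'$ lies in $\N$. As $d^s(gb)=g\,d^sb$, it equals $\N$
modulo smooth fields. The range of $\sigma(G)(p)$ is $\N_p$. This symbol is also
injective: if $gc+\xi\omega=0$, then the irreducible polynomial $g$ divides
$\omega$, so $\omega\in F$ vanishes, and then $c=0$.

Let $G'$ be a left parametrix of $G$ and set $P=1-GG'$. Then $f-Pf\in\N$, and
$Ph$ is smooth for $h\in\N$. These two facts give the two inclusions between
$\WF^s(Pf)$ and $\WF^s_\N(f)$. Moreover, $\sigma(1-P)(p)$ is a projection onto
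$\N_p$.

For the last claim, $Af-APf$ is microlocally smooth at $p$ and $(1-P)Pf$ is
smooth. The symbols of $A$ and $1-P$ have no common null vector at $p$, so the
claim follows from elliptic regularity applied to $Pf$.
\end{proof}

\section{Microlocal analysis of the restricted light ray transform}

The kernel of $L_S$ is a delta distribution on the submanifold
$\{(z,\gamma_z(\tau))\}$ of $\CC_S\times M$, multiplied by the linear form
$a\mapsto a(\dot\gamma_z(\tau))$. The twisted conormal bundle of this
submanifold is parametrized by the eight-dimensional manifold
$$
\Lambda=\{(z,\tau,\xi);\ z\in\CC_S,\ \xi\in T^*_{\gamma_z(\tau)}M\setminus0,\
\xi(\dot\gamma_z(\tau))=0\}.
$$
It has the projection $\pi(z,\tau,\xi)=(\gamma_z(\tau),\xi)$ to $T^*M$, and the
projection $\rho$ to $T^*\CC_S$ given by \eqref{q}. We call a point of $\Lambda$
transversal if $\xi$ is spacelike and $z$ is transversal for
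$\pi(z,\tau,\xi)$.

\begin{lemma}\label{lem_trans}
A point $(z,\tau_1,\xi)\in\Lambda$, $z=(y,\theta)$, is transversal if and only if
$\theta\notin T_yS$, $T_yS\not\subset\theta^\perp$, and $K(\tau_1)$ and $\xi$ are
linearly independent in the screen. The transversal points are open and dense in
$\Lambda$.
\end{lemma}

\begin{proof}
Either condition implies that $\xi$ is spacelike. The variation field $J$ of the
cone is a Jacobi field orthogonal to $\dot\gamma_z$. It vanishes at $\tau_1$,
and $\dot J(\tau_1)$ spans the orthogonal complement of $\xi$ in the screen.
Transversality means that $T_yS\not\subset\theta^\perp$ and that
$T_yS\cap\theta^\perp$ and $J(0)$ span the screen. The latter holds if and only
if $\theta\notin T_yS$ and $g(J(0),\dot K(0))\ne0$. By constancy of the
Wronskian,
$$
g(J(0),\dot K(0))=-g(\dot J(\tau_1),K(\tau_1)),
$$
which proves the criterion. The criterion is open. It is also dense, since it
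excludes finitely many $\theta$ for each $y$, the isolated zeros of $K$, and one
line in the screen.
\end{proof}

\begin{lemma}\label{lem_bolker}
Let $\lambda=(z,\tau_1,\xi)$ be transversal. Then $\rho$ and $\pi$ are local
diffeomorphisms at $\lambda$. Suppose also that there are no mirror points in
$\overline\Omega$, and let $\lambda'=(z,\tau,\xi')\in\Lambda$ satisfy
$\gamma_z(\tau)\in\overline\Omega$. Then $\rho(\lambda')\ne0$, and
$\rho(\lambda')=\rho(\lambda)$ only if $\lambda'=\lambda$.
\end{lemma}

\begin{proof}
For a Jacobi field $X$ orthogonal to $\dot\gamma_z$, define
$\zeta(X)\in T_z^*\CC_S$ by
$$
\zeta(X)(\delta z)=g(\dot X,J)-g(X,\dot J),\qquad J=\p_z\gamma_z\,\delta z .
$$
Let $Y_{\tau,\xi'}$ be the Jacobi field with value $0$ and derivative $\xi'$ at
$\tau$. Evaluating the Wronskian at $\tau$ gives
$\rho(z,\tau,\xi')=\zeta(Y_{\tau,\xi'})$.

Suppose that $\zeta(X)=0$, and evaluate the Wronskian at $0$. Variations of
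$\theta$ with $y$ fixed show that $X(0)$ is parallel to $\theta$. Since
$\dot J(0)\perp\theta$ for every $\delta z$, it follows that
$\dot X(0)\perp T_yS$. Hence
\begin{equation}\label{kerzeta}
\zeta(X)=0\quad\Longrightarrow\quad X=cK\text{ in the screen for some }c\in\R .
\end{equation}
If $c=0$, then $X=(c_0+c_1\tau)\dot\gamma_z$, and $c_1=0$ because
$T_yS\not\subset\theta^\perp$. Therefore the linear map
$\xi'\mapsto\zeta(Y_{\tau,\xi'})$ is injective whenever $K(\tau)\ne0$.

If there are no mirror points in $\overline\Omega$, then $K\ne0$ over
$\overline\Omega$, so $\rho(\lambda')\ne0$. If $\rho(\lambda')=\rho(\lambda)$,
then \eqref{kerzeta} gives $Y(\tau)+cK(\tau)=0$. Thus $\tau=\tau_1$, and
$\xi'=\xi$ by the injectivity just proved.

As $\rho$ preserves $z$, a vector in the kernel of $d\rho$ at $\lambda$ has the
form $(0,\delta\tau,\delta\xi)$. The corresponding variation $X$ of
$Y_{\tau_1,\xi}$ satisfies $\zeta(X)=0$ and $X(\tau_1)=-\delta\tau\,\xi$. By
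\eqref{kerzeta} and Lemma \ref{lem_trans}, $\delta\tau=0$. Then
$X=Y_{\tau_1,\delta\xi}$, so $\delta\xi=0$. Hence $\rho$ is a local
diffeomorphism. The two symplectic forms have the same pullback to $\Lambda$, so
$\pi$ is one as well.
\end{proof}

\begin{lemma}\label{lem_factor}
Let $\lambda=(z,\tau_1,\xi)$ be transversal with no mirror points in
$\overline\Omega$, and suppose that $p=\pi(\lambda)\in T^*\Omega$. Then, for a
neighborhood $\V$ of $z$, the map $L_S:\E'(\Omega;\Sym^m)\to\D'(\V)$ is a Fourier
integral operator of order $-1/2$. Microlocally near $(\rho(\lambda),p)$,
$$
L_S=BA .
$$
Here $B$ is an elliptic scalar Fourier integral operator of order $-1/2$
associated with the canonical transformation $\rho\circ\pi^{-1}$, and $A$ is a
pseudodifferential operator of order zero with
$\sigma(A)(p)a=a(\dot\gamma_z(\tau_1))$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_bolker} and compactness, $\rho\ne0$ on the part of $\Lambda$
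over $\V\times\overline\Omega$ if $\V$ is small. Hence $\WF(Lf)$ avoids the
conormal bundle of $\V$, and the restriction $L_Sf$ is well defined there. The
kernel is a delta distribution of codimension three in dimension eight, so the
order is $3/2-8/4=-1/2$. Near $\lambda$, the relation is a canonical graph.

Let $B$ be the transform $L_S$ for $m=0$, microlocalized near $\lambda$. It is
elliptic. Composing $L_S$ with a microlocal parametrix of $B$ gives $A$, whose
principal symbol is the ratio of the two amplitudes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_surface}]
Let $\lambda_j\in\Lambda$ correspond to $p$ and $z_j$, and let $B_j$ and $A_j$ be
as in Lemma \ref{lem_factor}. By Lemma \ref{lem_bolker}, $p$ is the only covector
over $\overline\Omega$ that is related to $q_j$. Hence $L_Sf-B_jA_jf$ is
microlocally smooth at $q_j$, and
$$
q_j\in\WF^{s+1/2}(L_Sf)\quad\Longleftrightarrow\quad p\in\WF^s(A_jf).
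$$
In particular, $p\notin\WF(A_jh)$ for $h\in\N$. By Lemma \ref{lem_alg}, the
system $(A_1,\dots,A_{2m+1})$ has a principal symbol with kernel $\N_p$ at $p$.
Lemma \ref{lem_gauge} now shows that (ii) and (iii) are equivalent.

By Lemma \ref{lem_bolker} and compactness, the preimage under $\rho$ of a small
conic neighborhood of $q_j$ lies, over $\overline\Omega$, in a small conic
neighborhood of $\lambda_j$. Choose $\chi_j$ with microsupport in such a
neighborhood of $q_j$, with kernel supported near $(z_j,z_j)$, and with
$\sigma(\chi_j)(q_j)=1$. Set $\chi=\sum\chi_j$. Modulo a smoothing operator,
$$
L_S^*\chi L_S=\sum_jA_j^*(B_j^*\chi_jB_j)A_j ,
$$
and $B_j^*\chi_jB_j$ is a pseudodifferential operator of order $-1$ with positive
principal symbol at $p$. Thus the principal symbol of $L_S^*\chi L_S$ at $p$ has
kernel $\N_p$. This operator annihilates $\N$, so Lemma \ref{lem_gauge} shows
that (i) and (ii) are equivalent.
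\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_choice}]
Fix $p=(x,\xi)\in\mathcal K$ and a simple $z=(y,\theta)\in\CC_U$ such that $p$ is
conormal to $\gamma_z$ at $\tau_1$. Let $Y$ be as in \eqref{KY}. Then
$w=Y(0)\ne0$. Since $T_yU\cap\theta^\perp$ is isomorphic to the screen, there is
a disc in $U$ through $y$ whose tangent plane meets $\theta^\perp$ exactly in the
line representing $w$.

For this disc $\dot K(0)\perp w$, so the Wronskian of $K$ and $Y$ vanishes. At
$\tau_1$ this says that $K(\tau_1)\perp\xi$. As $K\ne0$ on $(0,R]$, the point $z$
is transversal.

For $\tau\in(0,R]$, let $Y_\tau$ be the screen Jacobi field with $Y_\tau(0)=w$ and
$Y_\tau(\tau)=0$. The field $\p_\tau Y_\tau$ vanishes at $0$ and equals
$-\dot Y_\tau(\tau)$ at $\tau$. Its Wronskian with $Y_\tau$ gives
$$
\p_\tau\, g(\dot Y_\tau(0),w)=g(\dot Y_\tau(\tau),\dot Y_\tau(\tau))>0 .
$$
If $K(\tau)$ and $Y(\tau)$ are dependent, then $Y_\tau=Y_{\tau_1}+cK$ for some
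$c$. Hence $g(\dot Y_\tau(0),w)=g(\dot Y_{\tau_1}(0),w)$, and $\tau=\tau_1$. So
there are no mirror points in $\overline\Omega$.

The nearby rays in the cone of $p$ also meet $U$, and they give simple points of
$\CC_U$. We apply the construction to $2m+1$ of these points, which may be taken
arbitrarily close to $z$.

The resulting discs serve all covectors near $p$. Indeed, $\pi$ is a local
diffeomorphism at transversal points. Moreover, by Lemma \ref{lem_trans}, the
hypothesis on each ray says that $\det(K,Y)$ has exactly one zero over
$\overline\Omega$ and that this zero is nondegenerate, which is an open
condition. The claim follows by compactness of $\mathcal K$.
\end{proof}

\section{Invisible singularities}

\begin{lemma}\label{lem_T}
Let $O\subset T^*\Omega\setminus0$ be a nonempty open conic set disjoint from
$\T$. There is a pseudodifferential operator $T$ of order zero, from functions to
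$m$-tensors, such that $\WF'(T)\subset O$, the symbol $\sigma(PT)$ does not vanish
identically, and $L_ST$ is smoothing on $\CC_S$. The kernel of $T$ can be
supported arbitrarily close to $(x',x')$, where $x'$ is the base point of some
covector in $O$.
\end{lemma}

\begin{proof}
If $O$ contains a timelike covector $p'$, take any $T$ with microsupport near
$p'$ and $\sigma(T)(p')\notin\N_{p'}$, and use \eqref{smooth}. Otherwise we may
shrink $O$ so that it consists of spacelike covectors.

For $p\in O$, count the distinct rays that come from transversal points of
$\pi^{-1}(p)$. The count is at most $2m$. Let $k$ be its maximum, attained at
$p'=(x',\xi')$. By Lemma \ref{lem_bolker}, on a conic neighborhood $O'\subset O$
of $p'$ there are smooth sections $\lambda_1(p),\dots,\lambda_k(p)$ of $\pi$ that
are transversal and define distinct rays. Let $z_j(p)\in\CC_S$ be their first
components. By maximality, every transversal point over $p\in O'$ defines one of
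these $k$ rays. By the density in Lemma \ref{lem_trans}, so does every point of
$\pi^{-1}(p)$.

The zero of $\det(K,Y)$ at $x'$ is isolated on each of the $k$ rays. Thus Lemma
\ref{lem_factor} applies at $\lambda_j(p')$, with $\Omega$ replaced by a small
neighborhood of $x'$, and gives operators $A_j$. By Lemma \ref{lem_alg}, their
principal symbols at $p'$ are linearly independent and annihilate some
$a\notin\N_{p'}$. Complete the rows $A_1,\dots,A_k$ to a square system $A$ that is
elliptic at $p'$. The constant vector $e=\sigma(A)(p')a$ has zeros in its first
$k$ places. Set
$$
T\phi=A^{-1}(e\,\Psi\phi),
$$
where $A^{-1}$ is a microlocal parametrix and $\Psi$ is a scalar operator with
small microsupport and $\sigma(\Psi)(p')=1$. We cut off the kernel near $(x',x')$.
Then $\sigma(T)(p')=a$, and $A_jT$ is smoothing for $j\le k$.

If a neighborhood $\V_j$ of $z_j(p')$ and the set $O'$ are small, the part of
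$\Lambda$ over $\V_j\times O'$ lies where $L_S=B_jA_j$. We shrink $O'$ further so
that $z_j(O')\subset\V_j$, and take $\WF'(T)\subset O'$. Then $L_ST$ is smoothing
on each $\V_j$.

Now let $z\in\CC_S$ be arbitrary. If no covector in $\WF'(T)$ is conormal to
$\gamma_z$, then $L_ST$ is smoothing near $z$ by \eqref{smooth}. Otherwise, as
$\Lambda\to\CC_S$ is a submersion, we can choose $p(z')\in O'$ conormal to
$\gamma_{z'}$ and depending smoothly on $z'$ near $z$. For one fixed $j$, the
points $z'$ and $z_j(p(z'))\in\V_j$ define the same ray. So near $z$, the function
$L_ST\phi$ is a smooth multiple of the pullback of $L_ST\phi|_{\V_j}$ by a smooth
map. Hence $L_ST$ is smoothing near $z$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_invisible}]
Let $\Omega_0\subset\Omega$ be a compact neighborhood of the base point of $p$.
Choose scalar operators $Q_1,Q_2,\dots$ of order zero, with compactly supported
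kernels and $p\notin\WF'(Q_i)$, whose elliptic sets cover the complement of
$\R_+p$.

(a) Let $\mathcal X$ be the space of $f\in C^r$ that are supported in $\Omega_0$
and satisfy $\WF(f)\subset\R_+p$ and $L_Sf\in C^\infty(\CC_S)$. It is a Fr\'echet
space with the seminorms $\|f\|_{C^r}$, $\|Q_if\|_{H^l}$ and
$\|L_Sf\|_{C^l(\mathcal K)}$, where $\mathcal K\subset\CC_S$ is compact.

Suppose that the claim is false. Then $Pf$ is smooth for all $f\in\mathcal X$, by
Lemma \ref{lem_gauge}. The closed graph theorem gives $l$, $\mathcal K$ and $C$
such that
\begin{equation}\label{cg}
\|Pf\|_{H^{r+4}}\le C\Big(\|f\|_{C^r}+\sum_{i\le l}\|Q_if\|_{H^l}
+\|L_Sf\|_{C^l(\mathcal K)}\Big),\quad f\in\mathcal X .
\end{equation}
Since $p$ is not interior to $\overline\T$, there is a nonempty open conic set $O$
over the interior of $\Omega_0$ that avoids $\T$ and $\WF'(Q_i)$, $i\le l$. Take
$T$ from Lemma \ref{lem_T} and insert $f=T\phi$, $\phi\in C_0^\infty$, into
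\eqref{cg}. As $H^{r+3}\subset C^r$, we obtain
$\|PT\phi\|_{H^{r+4}}\le C'\|\phi\|_{H^{r+3}}$. This is impossible for an operator
of order zero whose principal symbol does not vanish identically.

(b) We use the space of pairs $(f,u)$ with $u\in C^\infty(\CC)$ and $Lf=u$ on
$\CC_E$, and with the same conditions on the regularity, support and wave front
set of $f$. If the claim is false, then \eqref{cg} holds with $u$ in place of
$L_Sf$ and with a compact $\mathcal K\subset\CC$.

The covectors conormal to some $\gamma_z$, $z\in\mathcal K\cap\CC_E$, form a closed
set $\Gamma$ that contains no timelike covectors. It is covered by countably many
smooth images of subsets of $E\times\R^6$. If $E$ has zero two-dimensional
measure, this product has zero eight-dimensional measure, and $\Gamma$ has empty
interior. In both cases there are covectors $p'\notin\Gamma$ arbitrarily close to
$p$.

Take $T$ with microsupport near such a $p'$ and with
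$\sigma(T)(p')\notin\N_{p'}$. The points of $\mathcal K$ whose rays have a conormal
in $\WF'(T)$ form a compact set disjoint from $\CC_E$. Let $\psi\in C^\infty(\CC)$
vanish near this set and equal one on $\CC_E$. By \eqref{smooth}, $\psi LT$ is
smoothing near $\mathcal K$. The pairs $(T\phi,\psi LT\phi)$ give the same
contradiction as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_flrw}]
In the conformal time $\eta=\int dt/a$, the rays are the lines $y=y_0+\eta v$ with
$|v|=1$. Varying $y_0$ and $v$, we find that the screen Jacobi fields are
$(b_0+\eta b_1)\cdot\p_y$ with constant $b_0,b_1\perp v$. Thus
$K=(\eta-\eta_0)b$ and $Y=(\eta-\eta_1)b'$, where $\eta_0$ and $\eta_1$ are the
conformal times of the observer and of $x$. Transversality makes $b$ and $b'$
independent. So the only mirror point is the observer, who lies outside
$\overline\Omega$. The set $\T$ is open by Lemmas \ref{lem_trans} and
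\ref{lem_bolker}, and the two inclusions follow from Theorems \ref{th_surface} and
\ref{th_invisible}.
\end{proof}

\section{Lightlike singularities}

We begin with two lemmas. The first isolates the strongest part of a
distribution in $\mathcal A$, and the second will give uniqueness in the plane
wave limit.

We use the following facts from \cite[Th.~21.2.16 and Prop.~25.1.3]{H}. Near any
of its points, a conic Lagrangian has the form $\{(H'(\xi),\xi)\}$ in suitable
local coordinates on $M$, with $H$ homogeneous of degree one. A Lagrangian
distribution of order $\mu$, microlocalized near that point, then has Fourier
transform $e^{-iH}a$, where $a$ is a symbol of order $\mu-1$. The symbol is
classical if the distribution is. The coordinates come from a choice of a
Lagrangian plane transversal to the fibre and to the given Lagrangian. Hence one
choice serves finitely many Lagrangians through the same point.

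\begin{lemma}\label{lem_order}
Let $u\in\mathcal A$ be scalar and let $O\subset T^*\Omega\setminus0$ be open and
conic. Suppose that $\WF(u)\cap O$ is nonempty and consists of lightlike
covectors. Then there is $\mu\in\R$ with the following properties.
\begin{itemize}
\item[(a)] Microlocally near each point of $O$, $u$ is a finite sum of Lagrangian
distributions of order $\mu$.
\item[(b)] Microlocally near some $p'\in O$, $u$ is conormal of order $\mu$ to a
null hypersurface. Its symbol is the sum of a homogeneous term that does not
vanish at $p'$ and a symbol of lower order.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda_i$ be the Lagrangians of the summands. From each $\Lambda_i$ remove
the boundaries, relative to $\Lambda_i$, of the sets $\Lambda_i\cap\Lambda_j$. What
remains is open and dense in $\Lambda_i$. Near a remaining point, all the
Lagrangians through that point coincide. We call such points regular.

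Near a regular point, $u$ is a Lagrangian distribution on a single Lagrangian.
It has an expansion in homogeneous terms whose orders lie in a fixed closed
discrete set that is bounded above. Let $\mu\ge-\infty$ be the largest order of a
term that does not vanish identically near some regular point of $O$.

Fix any point of $O$, and choose coordinates as above for the Lagrangians through
it. After a microlocal cutoff,
$$
\hat u=\sum_ie^{-iH_i}a_i,\qquad a_i\sim\sum_\kappa a_{i,\kappa},
$$
with $a_{i,\kappa}$ homogeneous of degree $\kappa-1$. For $\xi$ in a dense subset of
a small cone around the given direction, all the points $(H_i'(\xi),\xi)$ are
regular. Indices that give the same point have the same $H_i$ near $\xi$, and the
sum of their $a_{i,\kappa}(\xi)$ vanishes for $\kappa>\mu$. By continuity,
$\sum_ie^{-iH_i}a_{i,\kappa}=0$ in the whole cone for $\kappa>\mu$. These terms can
therefore be omitted. This proves (a). It also shows that $\mu>-\infty$, since
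$\WF(u)\cap O\ne\emptyset$.

Take a regular point $p'\in O$ at which the term of order $\mu$ is nonzero. Near
$p'$, the Lagrangian lies in $\WF(u)$, and hence in the light cone. After moving
$p'$ slightly, its projection to $M$ has constant rank, with image a submanifold
$\Sigma$. The canonical one-form vanishes on a conic Lagrangian, so the Lagrangian
is locally an open subset of $N^*\Sigma$. A linear space with an open subset in the
light cone is a line. Thus $\Sigma$ is a null hypersurface.
\end{proof}

\begin{lemma}\label{lem_model}
Let $A(s)$ be a smooth family of real symmetric $2\times2$ matrices on an open
interval $I$, with $\dot A(s)$ positive definite. Let $F(s,\eta)$ be a polynomial
in $\eta\in\R^2$ with coefficients in $\E'(I)$, and suppose that
$$
\int e^{-i\eta\cdot A(s)\eta/2}F(s,\eta)\,ds=0,\qquad\eta\in\R^2 .
$$
Then $F=(\p_s-\frac i2\eta\cdot\dot A\eta)F_1$, where $F_1$ is a polynomial in $\eta$
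with coefficients in $\D'(I)$. In particular, the part of $F$ of highest degree in
$\eta$ is divisible by $\eta\cdot\dot A(s)\eta$.
\end{lemma}

\begin{proof}
By analyticity, the hypothesis holds for all $\eta\in\C^2$. Given
$\phi\in C_0^\infty(I)$, choose $r_-,r_+\in I$ to the left and to the right of the
supports of $\phi$ and $F$, and set
$$
\langle F_1(\cdot,\eta),\phi\rangle=\int F(s,\eta)\int_s^{r_\pm}
e^{i\eta\cdot(A(r)-A(s))\eta/2}\phi(r)\,dr\,ds .
$$
By the hypothesis, both signs give the same value. This defines a solution $F_1$
of the stated equation that is entire in $\eta$.

Let $\eta=t\eta_0$ with $\eta_0\in\R^2$ and $t\in\C$. Use $r_+$ if
$\operatorname{Im}t^2\ge0$ and $r_-$ otherwise. Since $A$ is increasing, the
exponential then has modulus at most one. As $F$ has finite order,
$\langle F_1(\cdot,t\eta_0),\phi\rangle=O((1+|t|)^l)$, with $l$ independent of
$\eta_0$ and $\phi$. By Liouville's theorem, the Taylor terms of $F_1$ of degree
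greater than $l$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_light}]
We may replace $f$ by $Pf\in\mathcal A$, so that $\WF(f)=\WF_\N(f)$. Then (ii)
implies (i) by \eqref{smooth}.

Suppose that $Lf$ is smooth in a neighborhood $\V$ of $z$ consisting of simple
points. Let $p$ be spacelike and conormal to $\gamma_{z'}$, $z'\in\V$. The proof of
Corollary \ref{cor_choice}, applied to a small spacelike hypersurface through
$\gamma_{z'}(0)$, gives a surface and points $z_j\in\V$ as in Theorem
\ref{th_surface}. Hence $p\notin\WF(f)$.

It remains to exclude the covectors in
$b_z=\{(\gamma_z(\tau),c\dot\gamma_z(\tau));\ c\ne0\}$. A spacelike covector close
to a point of $b_z$ is conormal to a ray from $\V$. So, near $b_z$, the set
$\WF(f)$ contains only lightlike covectors.

\smallskip
\emph{Step 1. Scalar potentials.}
Choose real vector fields $e_1,e_2$ that are orthogonal to $\dot\gamma_z$ and span
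the screen along $\gamma_z([0,R])$. The endomorphisms
$$
\beta_i\theta=g(Z,\theta)e_i-g(e_i,\theta)Z,\qquad i=1,2,
$$
are antisymmetric with respect to $g$. Let $j=(j_1,\dots,j_k)$ range over the $2m+1$
sequences with $0\le k\le m$, $j_1=\dots=j_{k-1}=1$ and $j_k\in\{1,2\}$, and write
$|j|=k$. Define differential operators from functions to symmetric $m$-tensors by
$$
(E_ju)(\theta)=g(Z,\theta)^{m-k}\,(\nabla^ku)(\beta_{j_1}\theta,\dots,\beta_{j_k}\theta).
$$
At $p=(x,\xi)\in b_z$, $x\in\Omega$, the principal symbol of $E_j$ is a nonzero
multiple of
$$
g(Z,\theta)^{m-k}g(e_{j_1},\theta)\cdots g(e_{j_k},\theta).
$$
The forms $g(Z,\cdot)$, $g(e_1,\cdot)$ and $g(e_2,\cdot)$ are coordinates on
$\xi^\perp$, and there $g$ is a positive definite quadratic form in the last two.
Division by this form shows that the symbols above are a basis of $\Sym^m_x/\N_p$.

Together with the operator $G$ in \eqref{G}, and after reduction to order zero, the
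$E_j$ therefore form a square system that is elliptic on $b_z$. A microlocal
parametrix gives
$$
f=\sum_jE_ju_j+h+f_0,\qquad u_j\in\mathcal A,\quad h\in\N .
$$
Here $\WF(u_j)$ is contained in $\WF(f)$ and lies close to $b_z$, so it is
lightlike. Moreover, $\WF(f_0)\subset\WF(f)\setminus b_z$.

Shrink $\V$ so that, for all $z'\in\V$, the set $\WF(f_0)$ avoids $b_{z'}$ and the
vectors $\beta_i\dot\gamma_{z'}$ span the screen on $[0,R]$. Then $Lf_0$ is smooth
in $\V$ by \eqref{smooth}, and hence
\begin{equation}\label{LE}
\sum_jLE_ju_j\in C^\infty(\V).
\end{equation}
Let $O\subset T^*\Omega\setminus0$ be an open conic set whose lightlike part
consists of the covectors in $\bigcup_{z'\in\V}b_{z'}$ over $\Omega$. It suffices
to prove that no $\WF(u_j)$ meets $O$.

Suppose otherwise. Let $\mu_j$ be the order of $u_j$ given by Lemma
\ref{lem_order}, with $\mu_j=-\infty$ if $\WF(u_j)\cap O=\emptyset$, and set
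$$
\mu=\max_j\,(\mu_j+|j|/2).
$$
Let the maximum be attained at $j_*$, and let $p'\in b_{z'}$, $z'\in\V$, be the point
in part (b) of that lemma for $u_{j_*}$. Write $\gamma=\gamma_{z'}$. After complex
conjugation if necessary, $p'$ is a positive multiple of $\dot\gamma$.

\smallskip
\emph{Step 2. Coordinates.}
Let $y(v)$ be the integral curve of $Z$ with $y(0)=\gamma(0)$. Let $\theta(v,w)$,
$w\in\R^2$, parametrize the celestial sphere of $y(v)$ locally, with
$\theta(0,0)=\dot\gamma(0)$. Choose an open interval $I\Subset(0,R)$ containing
$\gamma^{-1}(\overline\Omega)$. Since $z'$ is simple,
$$
(s,v,w)\mapsto\exp_{y(v)}(s\theta(v,w))
$$
gives coordinates near $\gamma(\overline I)$. The products of $\p_s$ with the
coordinate fields do not depend on $s$. Evaluating them at $s=0$ gives
$g(\p_s,\cdot)=dv$, so
$$
g=2\,ds\,dv+g_{vv}\,dv^2+2g_{vw}\cdot dw\,dv+dw\cdot C\,dw,
$$
with $C$ positive definite. We write $C(s)=C(s,0,0)$, fix $s_0\in I$, and set
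$A(s)=\int_{s_0}^sC(r)^{-1}dr$.

The rays near $\gamma$ are graphs $x(s)=(s,v(s),w(s))$. We label them by
$$
v(s_0)=\eps V_0,\qquad w(s_0)=\eps W_0,\qquad C(s_0)\dot w(s_0)=\eps B,
$$
where $\eps>0$ is small. For $B=0$ they are coordinate lines with affine parameter
$s$, so $\dot w=O(\eps)$. The null condition gives
$\dot v=-\frac12\dot w\cdot C\dot w+O(\eps^3)$, and the geodesic equation for $w$
gives $\p_s(C\dot w)=O(\eps^2)$. Hence
\begin{equation}\label{rays}
\begin{split}
w(s)&=\eps(W_0+A(s)B)+O(\eps^2),\\
v(s)&=\eps V_0-\tfrac12\eps^2B\cdot A(s)B+O(\eps^3).
\end{split}
\end{equation}
Here $O(\eps^k)$ denotes $\eps^k$ times a smooth function of $(\eps,s,V_0,W_0,B)$.
Up to a smooth nonvanishing factor depending on the ray, the transform of a
tensor field $f$ is $\int f(\dot x(s))(1+O(\eps))\,ds$.

\smallskip
\emph{Step 3. The rescaled potentials have a nonzero limit.}
Put $\lambda=\eps^{-2}$ and $\nu_j=\mu-|j|/2\ge\mu_j$, and define
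$$
U_j^\eps(s,V,W)=\lambda^{-\nu_j-1}e^{-iV/\eps}\,u_j(s,\eps V,\eps W).
$$
For $\phi\in C_0^\infty(I\times\R^3)$ we have
$$
\langle U_j^\eps,\phi\rangle=\lambda^{-\nu_j-1}\eps^{-3}
\big\langle u_j,\ e^{-i\lambda v}\phi(s,v/\eps,w/\eps)\big\rangle .
$$
Cut the last test function into $O(\eps^{-1})$ pieces of length $\eps$ in $s$. In
any local coordinates, each piece has the form
$e^{-i\lambda\xi_1\cdot x}\phi_1((x-x_1)/\eps)$. Here $x_1$ is at distance $O(\eps)$
from $\gamma$, $\xi_1=dv(x_1)$, and $\phi_1$ is bounded in $C_0^\infty$.

By Lemma \ref{lem_order}(a) and a microlocal partition of unity, $u_j$ is a finite
sum of terms with Fourier transform $O((1+|\xi|)^{\nu_j-1})$ in suitable
coordinates, plus a term whose wave front set avoids $b_{z'}$. By Parseval's
formula, the pairing of $u_j$ with each piece is $O(\lambda^{\nu_j-1})$. Since
$\lambda^{-\nu_j-1}\eps^{-4}\lambda^{\nu_j-1}=1$, the family $U_j^\eps$ is bounded
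in $\D'$.

If $\phi$ is supported in a unit ball in $(V,W)$, the same argument gives
$\limsup_{\eps\to0}|\langle U_j^\eps,\phi\rangle|\le C\|\phi\|_{C^l}$, with $C$ and
$l$ independent of the ball. So along a sequence $\eps\to0$, each $U_j^\eps$
converges in $\D'$ to a distribution $U_j$ that is tempered in $(V,W)$ and has
compact support in $s\in I$.

We claim that $U_{j_*}\ne0$. The null hypersurface in Lemma \ref{lem_order}(b)
contains a piece of $\gamma$ and has conormal $dv$ along it. It is therefore a graph
$v=q(s,w)$ with $q=q_2(s,w)+O(|w|^3)$, where $q_2$ is quadratic in $w$. Microlocally
near $p'$,
$$
u_{j_*}=\int_1^\infty e^{i\varrho(v-q(s,w))}a(s,w,\varrho)\,d\varrho,
$$
where $a=a_0(s,w)\varrho^{\nu_{j_*}+1/2}$ modulo a symbol of lower order, and
$a_0(s,0)\ne0$. Substitute $\varrho=\lambda+\varrho'/\eps$. Testing in $V$ produces
rapid decay in $\varrho'$, so dominated convergence gives
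$$
U_{j_*}=2\pi a_0(s,0)\,e^{-iq_2(s,W)}\delta(V)\ne0
$$
for $s$ near the parameter of $p'$.

\smallskip
\emph{Step 4. The limit of the equation.}
We use the commuting frame $\p_s$, $\p_*=\eps^2\p_v$, $\p_W=\eps\p_w$. In this frame
the coefficients of $\eps^{-2}g$ are smooth in $(\eps,s,V,W)$. At $\eps=0$ they are
those of a plane wave: the only nonzero products are
$\langle\p_s,\p_*\rangle=1$ and $\langle\p_{W_a},\p_{W_b}\rangle=C_{ab}(s)$. Thus the
Christoffel symbols are smooth up to $\eps=0$, and there
\begin{equation}\label{conn}
\nabla\p_*=0,\qquad \nabla_{\p_{W_a}}\p_{W_b}=-\tfrac12\dot C_{ab}(s)\,\p_* .
\end{equation}

By antisymmetry, $dv(\beta_i\p_s)=g(\beta_i\p_s,\p_s)=0$ identically. Hence the
matrix of $\eps\beta_i$ in our frame is also smooth up to $\eps=0$. Let
$c_i(s)\in\R^2$ be the $w$-component of $\beta_i\p_s$ on $\gamma$. The vectors
$c_1(s)$ and $c_2(s)$ are independent, and antisymmetry gives
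$dv(\beta_i\p_w)=-C(s)c_i(s)$ on $\gamma$. By \eqref{rays}, $\dot x$ has smooth
components in the frame, and its $\p_W$-component tends to $C(s)^{-1}B$. Therefore
$$
\eps\beta_i\dot x\ \longrightarrow\ X_i=c_i\cdot\p_W-(c_i\cdot B)\,\p_* .
$$
Conjugation by $e^{iV/\eps}$ turns $\p_*$ into $i+\eps\p_V$. Since
$u_j=\lambda^{\mu+1}\eps^{|j|}e^{iV/\eps}U_j^\eps$, we conclude that
$$
(E_ju_j)(\dot x)=\lambda^{\mu+1}e^{iV/\eps}\,\mathcal P_j^\eps U_j^\eps ,
$$
where $\mathcal P_j^\eps$ is a differential operator in $(s,V,W)$ whose coefficients
along the ray are smooth in $(\eps,s,V_0,W_0,B)$.

At $\eps=0$, the field $X_i$ acts as $ic_i\cdot(D_W-B)$, where $D_W=-i\p_W$. By
\eqref{conn}, $\nabla_{X_a}X_b$ is a function of $s$ times $\p_*$. Hence
$\mathcal P_j^0=P_j(s,D_W-B)$ with
\begin{equation}\label{Pj}
P_j(s,\eta)=g(Z,\dot\gamma)^{m-k}\prod_{a=1}^k\big(ic_{j_a}(s)\cdot\eta\big)+\dots,
\qquad k=|j|.
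\end{equation}
The omitted terms are proper subproducts of the displayed product, with smooth
coefficients depending on $s$.

Now evaluate \eqref{LE} on the rays \eqref{rays} and multiply by
$\lambda^{-\mu-1}e^{-iV_0/\eps}$. As the function in \eqref{LE} is smooth,
integration by parts in $V_0$ shows that the product tends to zero as a
distribution in $(V_0,W_0,B)$.

We can also compute the limit from the ray integral. By \eqref{rays}, the factor
$e^{i\lambda(v(s)-v(s_0))}$ converges in $C^\infty$. The map
$(s,V_0,W_0,B)\mapsto(s,v(s)/\eps,w(s)/\eps,B)$ converges in $C^\infty$ to a
diffeomorphism. So, after testing, $U_j^\eps$ is paired with functions that converge
in $C_0^\infty$. We obtain
$$
\sum_j\int e^{-iB\cdot A(s)B/2}\,\big[P_j(s,D_W-B)U_j\big](s,V_0,W_0+A(s)B)\,ds=0 .
$$

\smallskip
\emph{Step 5. Uniqueness in the limit.}
Take the Fourier transform in $W_0$, with dual variable $\zeta$, and replace $B$ by
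the variable $\eta=\zeta-B$. Completing the square gives
$$
\int e^{-i\eta\cdot A(s)\eta/2}\sum_jP_j(s,\eta)\,
e^{i\zeta\cdot A(s)\zeta/2}\hat U_j(s,V_0,\zeta)\,ds=0 .
$$
Let $\phi(V_0,\zeta)$ be a test function, and let $d_j\in\E'(I)$ be the pairing of
$e^{i\zeta\cdot A\zeta/2}\hat U_j$ with $\phi$. Then Lemma \ref{lem_model} applies to
$F=\sum_jP_jd_j$.

In the variables $\eta_i'=c_i(s)\cdot\eta$, the polynomial $F$ has degree at most one
in $\eta_2'$, by \eqref{Pj}. A nonzero multiple of the positive definite form
$\eta\cdot\dot A\eta$ has degree at least two in $\eta_2'$. Hence $F=0$. The leading
terms in \eqref{Pj} are distinct monomials in $\eta'$, so descending induction on
$|j|$ gives $d_j=0$ for all $j$. As $\phi$ was arbitrary, all $U_j$ vanish. This
contradicts Step 3.
\end{proof}

Finally, Theorem \ref{th_light} fails for conormal distributions with general
symbols of type $(1,0)$. In Minkowski space, let $\psi\in C_0^\infty$ be of Gevrey
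class $2$ with $\psi(0)\ne0$. Let $p=(0,dx^0-dx^1)$, let $a\notin\N_p$ be a constant
tensor, and set
$$
f(x)=a\,\psi(x)\int_2^\infty e^{i\varrho(x^0-x^1)}\,e^{ix^0\log^3\varrho}\,
\varrho^{-3}\,d\varrho .
$$
This field is conormal to the null plane $x^0=x^1$, with a symbol of order
$-3+\delta$ for every $\delta>0$. The symbol of $Pf$ has size $\varrho^{-3}$ at
$x=0$, so $p\in\WF_\N(f)$.

On the other hand, the distance from $(\varrho+\log^3\varrho,-\varrho,0,0)$ to the
closed spacelike cone is $2^{-1/2}\log^3\varrho$, and $\hat\psi$ and its derivatives
are $O(e^{-c|\xi|^{1/2}})$. Thus $\hat f$ and its derivatives decay rapidly in that
cone. For $|v|=1$, the Fourier transform in $y$ of $\int f(s,y+sv)\,ds$ is
$\hat f(-\xi'\cdot v,\xi')$. Hence $Lf$ is smooth.

\end{document}
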